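# A short proof of the deviation theorem for area-preserving flows on surfaces of higher genus

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

Introduction

1. The Kontsevich-Zorich cocycle
2. The non-uniform hyperbolicity of the cocycle
3. The cohomology class of a function
4. The deviation of ergodic averages for translation flows
5. Invariant distributions of order 1
6. The deviation for area-preserving vector fields

## Introduction

The ergodic theorem identifies the limit of the time averages of an observable, but it does not estimate the error. For a hyperbolic flow, the integral of a smooth function of zero mean over a time $\mathcal T$ typically has size $\mathcal T^{1/2}$. For a generic linear flow on the torus it stays bounded. Area-preserving flows on surfaces of higher genus behave in neither way. A. Zorich [23] found a hierarchy of power laws for their return maps, M. Kontsevich and Zorich [16] conjectured the same behaviour for ergodic integrals of smooth functions, and G. Forni proved it in [11]. This paper gives a short proof of Forni's theorem, including the positivity of the exponents and the count of the invariant distributions.

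Let $M$ be a closed oriented surface of genus $g\ge2$, let $\Sigma=\{p_j\}\subset M$ be finite, and let $k_j\ge1$ be integers with sum $2g-2$. Let $\omega$ be a smooth $2$-form, positive on $M\setminus\Sigma$. Let $\mathcal E$ be the set of vector fields $X$ on $M\setminus\Sigma$ such that:

- $\eta_X:=\imath_X\omega$ is a smooth closed form on $M$ with zero set $\Sigma$;
- $\eta_X=\operatorname{Im}(z^{k_j}dz)$ in some oriented smooth coordinate at $p_j$;
- no closed leaf or saddle loop of $X$ is homologous to zero. (Such a leaf would cut $M$ into two invariant pieces.)

"Almost all $X$" means all $X$ whose class $[\eta_X]\in H^1(M,\Sigma;\mathbb R)$ lies outside a Lebesgue null set.

For almost all $X$ there is a closed form $\xi$ such that $\xi+i\eta_X$ is a holomorphic differential for some complex structure (Lemma 6.1). Fix any such $\xi$, and set
$$\xi\wedge\eta_X=W\omega,\qquad H^1_W(M):=\{f\mid f/W\in H^1(M)\}.$$
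This space contains every function of the Sobolev space $H^1(M)$ with compact support in $M\setminus\Sigma$. Let $\mathcal I_X$ be the space of *invariant distributions of order* $1$, that is, of bounded functionals $\mathcal D$ on $H^1_W(M)$ with $\mathcal D(Xv)=0$ for all $v\in C_c^\infty(M\setminus\Sigma)$. The larger class of test functions used in [11] gives the same space (Remark 5.2). A point is *regular* if its forward leaf does not end in $\Sigma$. With $\Phi_X$ the flow of $X$, put
$$\beta_f(p):=\limsup_{\mathcal T\to+\infty}\frac{\log\left|\int_0^{\mathcal T}f(\Phi_X(p,\tau))\,d\tau\right|}{\log\mathcal T}.$$

**Theorem 0.1** (Forni [11, Th. 0.1, in the precise form of Th. 9.6]). *For almost all $X\in\mathcal E$ there are exponents $1=\lambda'_1>\dots>\lambda'_s>0$ and a splitting*
$$\mathcal I_X=\mathcal I_X(\lambda'_1)\oplus\dots\oplus\mathcal I_X(\lambda'_s)$$
*with the following properties.*

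(i) *$\dim\mathcal I_X=g$ and $\mathcal I_X(\lambda_1')=\mathbb R\cdot\omega$. The $\lambda'_i$ and the dimensions of the $\mathcal I_X(\lambda_i')$ are the positive Lyapunov exponents, with multiplicities, of the Kontsevich-Zorich cocycle on the component of the stratum containing $\xi+i\eta_X$. They are locally constant in $X$.*

(ii) *Let $0\le i<s$, and let $f\in H^1_W(M)$ be annihilated by $\mathcal I_X(\lambda'_1),\dots,\mathcal I_X(\lambda'_i)$. Then $\beta_f(p)\le\lambda'_{i+1}$ for every regular $p$. If $\mathcal D(f)\neq0$ for some $\mathcal D\in\mathcal I_X(\lambda'_{i+1})$, equality holds for almost all $p$.*

(iii) *If $f\ne0$ is annihilated by $\mathcal I_X$, then $\beta_f(p)=0$ for every regular $p$.*

The proof has two parts. The first concerns the Lyapunov spectrum.

**Theorem 0.2** (Lemma 1.3 and §2). *On every connected component of every stratum, the exponents of the Kontsevich-Zorich cocycle for the Masur-Veech measure satisfy*
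$$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_g>0 .$$

The first strict inequality is due to W. Veech [22]. Forni proved the last one by degenerating Riemann surfaces [11], and streamlined his argument in [12]. It also follows from the simplicity theorem of A. Avila and M. Viana [2] (see also [3]), and from S. Filip's description of zero exponents in terms of monodromy [10].

Our proof of $\lambda_g>0$ follows the plan of [10, §2]. A zero exponent forces part of the Hodge structure to be constant along the Teichmüller flow, then along stable leaves, and then everywhere by analytic continuation. In [10] this plan is carried out with Forni's formulas for sums of exponents, an invariance principle taken from [8], and a classification of the possible monodromy groups. We replace these three tools by one integration by parts, Cauchy's estimate, and a two-line computation with a Dehn twist. The use of subharmonicity goes back to [16] and [11], and our form of it recalls Kotani's theory [17]. The conclusion drawn from the twist is analogous to D. Aulicino's observation [1] that the Forni subspace vanishes on core curves of cylinders.

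The second part attaches a cohomology class to each function. Let $\zeta=\xi+i\eta$ be a holomorphic differential, let $\ell_t$ be flat length at time $t$ on its Teichmüller orbit, and let $E^u$ be the unstable space of the cocycle.

**Theorem 0.3** (Theorems 3.1 and 5.1). *For almost all $\zeta$ there is a bounded linear surjection $\Psi:H^1(M)\to E^u$ such that, for all closed polygonal curves $\sigma$ and all $t\ge0$,*
$$\Big|\int_\sigma f\xi-\Psi(f)(\sigma)\Big|\le e^{o(t)}\,\ell_t(\sigma)\,\|f\|_{H^1}.$$
*The invariant distributions of order $1$ of the horizontal flow are exactly the linear forms in $\Psi(f)$.*

The reason is that the $L^2$ norm of $d(f\xi)$ is unchanged by the Teichmüller flow. By the isoperimetric inequality, $f\xi$ is therefore nearly closed at every scale. The duality used in this step is classical; compare [4]. The series that produces $\Psi(f)$ is a coordinate-free form of the correction procedure of S. Marmi, P. Moussa and J.-C. Yoccoz [18], which also underlies the proofs of deviation estimates by A. Bufetov [5] and by K. Frączek and C. Ulcigrai [14]. Those papers use Rauzy-Veech induction, and they take the positivity of the exponents from earlier work. The decomposition of a path into scales goes back to [23], and the passage from invariant distributions to cohomology classes is Forni's.

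We use no coding, no degeneration, no variational formulas, no solution of the cohomological equation and no quantitative recurrence estimate. Besides the theorems of Birkhoff and Oseledets and textbook analysis, the only inputs are the facts (A), (B), (C) stated below.

## 1. The Kontsevich-Zorich cocycle

**1.1. Translation structures.** A *translation structure* is a closed form $\zeta=\xi+i\eta$ on $M\setminus\Sigma$ such that $\xi\wedge\eta>0$ and the metric $\xi^2+\eta^2$ has a cone point of angle $2\pi(k_j+1)$ at $p_j$. Equivalently, $\zeta$ is a holomorphic differential with zeros of orders $k_j$ for some complex structure. Let $(S,T)$ be the frame dual to $(\xi,\eta)$, and let $\varphi_\tau$ be the horizontal flow, generated by $S$.

Let $\mathcal H$ be the space of translation structures up to isotopy fixing $\Sigma$. Its quotient by the mapping class group is the *stratum*. Write $H:=H^1(M,\mathbb R)$, with intersection form $\langle\cdot,\cdot\rangle$. The classes of holomorphic forms make up a Lagrangian subspace $H^{1,0}(\zeta)\subset H_{\mathbb C}$. We use three standard facts.

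**(A)** (See [13].) $\mathcal H$ is a complex manifold, the period map $\zeta\mapsto[\zeta]\in H^1(M,\Sigma;\mathbb C)$ is a local biholomorphism, and $H^{1,0}(\zeta)$ depends holomorphically on $\zeta$.

**(B)** (Masur [19], Veech [21], [22].) The unit area locus of each component of the stratum carries an $SL(2,\mathbb R)$-invariant probability measure $\mu$ in the Lebesgue class. It is ergodic for the Teichmüller flow
$$\zeta_t:=e^{-t}\xi+ie^t\eta .$$

**(C)** (See [15, Ch. 14].) If a closed $1$-form whose zeros are saddles has no closed leaf and no saddle connection, then each infinite half-leaf is dense.

Fix a space $\Theta$ of smooth closed real forms, compactly supported in $M\setminus\Sigma$, which maps isomorphically onto $H^1(M,\Sigma;\mathbb R)$. By (A), the map $\theta\mapsto\zeta+\theta$, for small $\theta\in\Theta_{\mathbb C}$, is a holomorphic chart at $\zeta$.

A *chain* is a finite real combination of straight segments, a *cycle* is a chain without boundary, and a *path* is a concatenation of straight segments. These notions are the same for all $\zeta_t$. Let $\ell_t$ denote length (mass) for $\zeta_t$.

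The *Hodge norm* $\|c\|_t$ of $c\in H$ is the least $L^2$ norm, for $\zeta_t$, of a closed form in the class $c$. The area form does not depend on $t$, and the squared norm of $a\xi+b\eta$ at time $t$ is
$$\int_M(e^{2t}a^2+e^{-2t}b^2)\,\xi\wedge\eta.\tag{1.1}$$
Hence Hodge norms, like lengths, change by a factor at most $e^{|t-t'|}$ between times $t$ and $t'$. The *Kontsevich-Zorich cocycle* is the identity of $H$, measured in the norms $\|\cdot\|_t$.

**1.2. Generic structures.** By Oseledets' theorem [20], for almost all $\zeta$ there is a basis $(e_j)$ of $H$ such that, uniformly in the coefficients,
$$\Big\|\sum a_je_j\Big\|_t=e^{o(|t|)}\max_j|a_j|e^{\lambda_jt}\qquad(t\to\pm\infty).\tag{1.2}$$
The exponents $\lambda_1\ge\dots\ge\lambda_{2g}$ depend only on the component. Let $E^u,E^0,E^s$ be spanned by the $e_j$ with $\lambda_j$ positive, zero and negative. Since the cocycle is symplectic, the exponents are symmetric about $0$, the space $E^s$ is isotropic, and $(E^s)^\perp=E^s\oplus E^0$.

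Suppose that $\zeta'=\xi'+i\eta$ has the same imaginary part as $\zeta$, and that $\xi'=a\xi+b\eta$ with $a$, $1/a$ and $b$ bounded. The metrics of $\zeta_t$ and $\zeta'_t$ are then uniformly bi-Lipschitz for $t\ge0$. So, if (1.2) holds for both structures,
$$E^s(\zeta')=E^s(\zeta).\tag{1.3}$$

Fix a ball $B\subset\Theta_{\mathbb C}$ about $0$, so small that the metrics of $\zeta+\theta$, $\theta\in2B$, are $2$-bi-Lipschitz to that of $\zeta$. Call $t\ge0$ a *return time* if there is an orientation-preserving homeomorphism $h_t$ of $(M,\Sigma)$, smooth off $\Sigma$, with
$$h_t^*\zeta_t\in\zeta+B .$$
Apply Birkhoff's theorem to a countable base of the stratum. For almost all $\zeta$, and for any $B$, the return times contain a set of positive density. Hence every $t$ is within $o(t)$ of a return time.

We call $\zeta$ *generic* if it has this property, satisfies (1.2), and has no horizontal saddle connection. Almost all $\zeta$ are generic, and genericity is preserved by the flow and by scaling. The functions $o(t)$ below may depend on $\zeta$, but never on a point or a chain.

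**Lemma 1.1.** *Let $\zeta$ be generic and $t\ge0$.*

(a) *The diameter of $\zeta_t$ is at most $e^{o(t)}$.*

(b) *$\sup_\sigma|c(\sigma)|/\ell_t(\sigma)=e^{o(t)}\|c\|_t$ uniformly in $c\in H$, the supremum being over cycles.*

(c) *$\inf_{a\in\mathbb R}\|m-a\|_{L^2}\le e^{o(t)}\ell_t(\partial m)$ for every function $m$ which is constant on the pieces of a polygonal partition, regarded as a $2$-chain.*

*Proof.* At $t=0$, (b) is the equivalence of two norms on $H$, and (c) is the two-dimensional Poincaré-Sobolev inequality for functions of bounded variation [9, Ch. 5]. A $K$-bi-Lipschitz homeomorphism changes the constants in (a), (b), (c) by at most a fixed power of $K$. Passing through the nearest return time, we see that $(M,\zeta_t)$ is $e^{o(t)}$-bi-Lipschitz to $(M,\zeta)$. ∎

**Lemma 1.2.** *Let $\zeta$ be generic and $\lambda\ge0$. Let $\alpha$ be a linear functional on chains which is bounded on the shortest paths of $\zeta$. If $|\alpha(\sigma)|\le e^{(\lambda+o(1))t}\ell_t(\sigma)$ for all cycles and all $t\ge0$, then for all paths*
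$$|\alpha(\sigma)|\le e^{(\lambda+o(1))t}\,(1+\ell_t(\sigma)).$$

*Proof.* Let $\rho_n(p)$ be a shortest path for $\zeta_n$ from a fixed base point to $p$. By Lemma 1.1(a), the cycle $\rho_{j+1}(p)-\rho_j(p)$ has $\ell_j$-length at most $e^{o(j)}$. Summing over $j<n$ gives $|\alpha(\rho_n(p))|\le e^{(\lambda+o(1))n}$. If $\sigma$ goes from $p$ to $q$, apply the hypothesis to the cycle $\rho_n(p)+\sigma-\rho_n(q)$, with $n=\lfloor t\rfloor$. ∎

**1.3. The top exponent.** The first assertion below is proved by a finite-time version of the argument of [11, Cor. 2.2].

**Lemma 1.3.** *We have $1=\lambda_1>\lambda_2$, and the top Oseledets line is $\mathbb R[\xi]$. If $\zeta$ is generic and $a\in H^1(M,\Sigma;\mathbb R)$ satisfies $\langle a,[\eta]\rangle=0$, then $e^{-t}h_t^*a\to0$ along return times.*

*Proof.* The forms $\xi$ and $\eta$ are harmonic for all $\zeta_t$, so their exponents are $1$ and $-1$. Let $H_0$ be the symplectic orthogonal of their span. Let $u\xi+v\eta$ be the harmonic representative of a non-zero $c\in H_0$. The function $u-iv$ is meromorphic. If $v\equiv0$, it is constant and $c\in\mathbb R[\xi]$, which is impossible. So (1.1) gives $\|c\|_1<e\|c\|_0$.

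Thus the time-one map of the cocycle has norm less than $e$ on $H_0$ at every point. The top exponent on $H_0$ is at most the integral of the logarithm of this norm. Hence $\lambda_2<1$.

The image of $a$ in $H$ lies in $\mathbb R[\eta]\oplus H_0$, so its exponent is at most $\lambda_2$, and $\lambda_2\ge0$. By Lemma 1.1(b), Lemma 1.2 applies with $\lambda=\lambda_2$ to the form in $\Theta$ which represents $a$. Let $\gamma$ be a fixed path with endpoints in $\Sigma$. Then $h_t\gamma$ is homotopic to a path of bounded $\ell_t$-length, so $|(h_t^*a)(\gamma)|\le e^{(\lambda_2+o(1))t}$. ∎

## 2. The non-uniform hyperbolicity of the cocycle

Assume throughout this section that $k:=\dim E^s<g$ on some component. We shall reach a contradiction.

**2.1. A block of the period matrix.** Let $V\subset H$ be isotropic of dimension $k$. Choose a real symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H$, with $\langle b_j,a_l\rangle=\delta_{jl}$, such that $a_1,\dots,a_k$ span $V$. By Riemann's bilinear relations, $H^{1,0}(\zeta)$ has a basis
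$$\alpha_j=b_j+\sum_l\Pi_{jl}(\zeta)\,a_l,$$
where $\Pi$ is symmetric and $\operatorname{Im}\Pi>0$. Let
$$F_V(\zeta):=\big(\Pi_{jl}(\zeta)\big)_{j,l>k}.$$
This is a holomorphic map from $\mathcal H$ to a Siegel upper half-space, and it is invariant under scaling of $\zeta$. It has two further properties.

First, the $\alpha_j$ with $j>k$ span $H^{1,0}(\zeta)\cap V_{\mathbb C}^\perp$. So $F_V(\zeta)$ records the image of this space in $V^\perp_{\mathbb C}/V_{\mathbb C}$, and it is the period matrix of that image.

Second, the Gram matrix of $a_1,\dots,a_g$ in the Hodge norm is $(\operatorname{Im}\Pi)^{-1}$. Taking the Schur complement, we find:
$$(\operatorname{Im}F_V)^{-1}\ \text{is the Gram matrix of } a_{k+1},\dots,a_g\text{ in the quotient norm of }H/V.\tag{2.1}$$

**Lemma 2.1.** *For almost all $\zeta$, with $V=E^s(\zeta)$, the map $F_V$ is constant on the half-plane $\{\xi+w\eta\mid\operatorname{Im}w>0\}$. In particular $F_V(\zeta_t)=F_V(\zeta)$ for all $t$.*

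*Proof.* Write $w=x+iy$, $F(w):=F_V(\xi+w\eta)$, $Y:=\operatorname{Im}F$ and $u:=-\log\det Y$. Since $F$ is holomorphic and symmetric,
$$\Delta u=\operatorname{tr}\big(Y^{-1}F'Y^{-1}\overline{F'}\big)=\big\|Y^{-1/2}F'Y^{-1/2}\big\|_{HS}^2 .\tag{2.2}$$
A different choice of basis changes $F$ by a fractional linear transformation, and so adds a harmonic function to $u$. Therefore $\psi(\zeta):=\Delta u(i)$ is a well-defined measurable function $\psi\ge0$ on the stratum.

The form $\xi+w\eta$ is a positive multiple of $(\zeta^x)_t$, where $\zeta^x:=(\xi+x\eta)+i\eta$ and $y=e^{2t}$. By (B) and Fubini's theorem, we can choose $\zeta$ generic so that, for almost all $x$, the structure $\zeta^x$ is generic and the backward Birkhoff averages of $\psi$ at $\zeta^x$ converge to $\int\psi\,d\mu\in[0,\infty]$. For these $x$, (1.3) gives $E^s(\zeta^x)=V$, hence
$$y^2\Delta u(x+iy)=\psi\big((\zeta^x)_t\big).\tag{2.3}$$

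By (2.1), $u$ is the logarithm of a Gram determinant in the quotient Hodge norm, so $|y\,\partial_yu|\le g$. Moreover $a_{k+1},\dots,a_g$ lie in $V^\perp=V\oplus E^0(\zeta^x)$. Hence (1.2) gives $u(x+iy)=o(\log(1/y))$ as $y\to0$, for almost all $x$.

Let $\chi\ge0$ be a smooth compactly supported function on $\mathbb R$ with integral $1$, and let $G(y):=\int u(x+iy)\chi(x)\,dx$. Then $yG'(y)$ is bounded, and $G(y)=o(\log(1/y))$ by dominated convergence. Integration by parts gives
$$\int_\varepsilon^1\!\!\int y\,\Delta u\;\chi\,dx\,dy=\big[yG'-G\big]_\varepsilon^1+\int_\varepsilon^1\!\!\int y\,u\,\chi''\,dx\,dy=G(\varepsilon)+O(1).$$
Divide by $\log(1/\varepsilon)$ and let $\varepsilon\to0$. The right side tends to $0$. By (2.3) and Fatou's lemma, the lower limit of the left side is at least $\int\psi\,d\mu$. So $\psi=0$ almost everywhere.

It follows from (2.2) and (2.3) that, for almost all $\zeta$, the holomorphic function $F'$ vanishes at almost every point of the imaginary axis. Hence $F$ is constant. ∎

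**2.2. Analytic continuation.**

**Lemma 2.2.** *There is an isotropic subspace $V$ of dimension $k$ such that $F_V$ is constant on a connected component of $\mathcal H$.*

*Proof.* By Fubini's theorem there are a generic $\zeta$ and a small ball $\Omega\subset\Theta$ about $0$ such that, for almost all $\theta\in\Omega$, the structure $\zeta+\theta$ is generic and satisfies Lemma 2.1. By (1.3), all these structures have the same stable space $V$. Write $F=F_V$. By continuity,
$$F\big((\zeta+\theta)_t\big)=F(\zeta+\theta)\qquad\text{for all }\theta\in\Omega,\ t\in\mathbb R .$$
Fix one of these generic structures $\zeta'=\xi'+i\eta$. Differentiating in period coordinates, we get
$$dF_{\zeta'}(a)=dF_{\zeta'_t}(e^{-t}a)\qquad\text{for all }a\in H^1(M,\Sigma;\mathbb R).\tag{2.4}$$

Let $t$ be a return time of $\zeta'$. The map $\theta\mapsto F\big((h_t)_*(\zeta'+\theta)\big)$ is holomorphic on $2B$. At the point of $B$ which corresponds to $\zeta'_t$, it takes the value $F(\zeta')$, which does not depend on $t$. The Siegel half-space is biholomorphic to a bounded domain, so Cauchy's estimate bounds the derivative at that point independently of $t$. By (2.4),
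$$|dF_{\zeta'}(a)|\le C\,|e^{-t}h_t^*a| .$$
Lemma 1.3 now gives $dF_{\zeta'}(a)=0$ whenever $\langle a,[\eta]\rangle=0$. Also $dF_{\zeta'}([\xi'])=0$, because $F$ is invariant under scaling and constant along the orbit of $\zeta'$. Since $\langle[\xi'],[\eta]\rangle\neq0$, the derivative vanishes in all real directions.

This holds at almost every point of $\zeta+\Omega$, so $F$ is constant on $\zeta+\Omega$. A holomorphic function on a connected open subset of $\mathbb C^d$ which is constant on an open piece of $\mathbb R^d$ is constant. Hence $F$ is constant on the component of $\zeta$. ∎

**2.3. Dehn twists.**

*Proof that $\lambda_g>0$.* Let $V$ and the component $\mathcal C\subset\mathcal H$ be given by Lemma 2.2. Call $\gamma\in H$ a *cylinder class* if it is Poincaré dual to the core curve of a flat cylinder on some surface of $\mathcal C$.

Cylinder classes span $H$. Indeed, a surface with rational periods is a union of horizontal cylinders, and its class $[\eta]$ is a linear combination of their classes. By (A), these classes $[\eta]$ are dense in an open subset of $H$.

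Shearing a cylinder joins a surface, within $\mathcal H$, to its image under the Dehn twist. So the twist and its inverse preserve $\mathcal C$. One of them acts on $H$ by
$$Av=v+\langle v,\gamma\rangle\gamma .$$

Fix $\zeta\in\mathcal C$. Since $k<g$, there is a non-zero $\alpha\in H^{1,0}(\zeta)\cap V^\perp_{\mathbb C}$. Choose a cylinder class $\gamma$ with $\langle\alpha,\gamma\rangle\ne0$. The space $AH^{1,0}(\zeta)$ is the space $H^{1,0}$ of another point of $\mathcal C$, where $F_V$ has the same value. So there is $\alpha'\in AH^{1,0}(\zeta)$ with $\alpha'-\alpha\in V_{\mathbb C}$.

Then $\langle\alpha,\alpha'\rangle=0$, because $\alpha\in V_{\mathbb C}^\perp$. As $AH^{1,0}(\zeta)$ is Lagrangian,
$$0=\langle A\alpha,\alpha'\rangle=\langle\alpha,\gamma\rangle\langle\gamma,\alpha'\rangle .$$
Hence $\langle\alpha',\gamma\rangle=0$. So $\alpha'=A^{-1}\alpha'$ belongs to $H^{1,0}(\zeta)$, and $\alpha'-\alpha\in H^{1,0}(\zeta)\cap V_{\mathbb C}$.

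This intersection is zero, since the form $i\langle v,\bar v\rangle$ is positive definite on the first space and vanishes on the second. Thus $\alpha'=\alpha$, which contradicts $\langle\alpha,\gamma\rangle\neq0$. Theorem 0.2 is proved. ∎

## 3. The cohomology class of a function

In §§3–5, $\zeta$ is a generic structure of area $1$. By Theorem 0.2, $H=E^u\oplus E^s$, and both spaces have dimension $g$. We use the norm
$$\|f\|^2:=\int_M\big(f^2+(Sf)^2+(Tf)^2\big)\,\xi\wedge\eta .$$
It is equivalent to the usual norm of $H^1(M)$, by the conformal invariance of the Dirichlet integral and Poincaré's inequality. Points have zero capacity, so $C_c^\infty(M\setminus\Sigma)$ is dense in $H^1(M)$.

Triangulate $M$ by flat triangles and apply the trace theorem in each of them. This defines $\int_\sigma f\xi$ for every chain $\sigma$ and every $f\in H^1(M)$. It also gives
$$\Big|\int_\sigma f\xi\Big|\le C\|f\|\tag{3.1}$$
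for all paths made of boundedly many segments of bounded $\ell_0$-length, in particular for all shortest paths. Stokes' formula holds by density.

**Theorem 3.1.** *There is a bounded linear map $\Psi:H^1(M)\to E^u$ such that, for all cycles $\sigma$ and all $t\ge0$,*
$$\Big|\int_\sigma f\xi-\Psi(f)(\sigma)\Big|\le e^{o(t)}\,\ell_t(\sigma)\,\|f\| .\tag{3.2}$$
*It maps $C_c^\infty(M\setminus\Sigma)$ onto $E^u$. Moreover $\Psi(1)=[\xi]$, and $\Psi(Sv)=0$ for all $v\in C_c^\infty(M\setminus\Sigma)$.*

*Proof.* Let $\sigma=\partial m$ be a boundary. Since $\int_Mdf\wedge\xi=0$, for every constant $a$ we have
$$\int_\sigma f\xi=\int_Mm\,df\wedge\xi=-\int_M(m-a)\,Tf\;\xi\wedge\eta .$$
By Lemma 1.1(c), the absolute value of this number is at most $e^{o(n)}\ell_n(\sigma)\|f\|$, for every integer $n\ge0$.

Use the Hahn-Banach theorem to extend the functional $\sigma\mapsto\int_\sigma f\xi$ from boundaries to all cycles, with the same bound. The original functional minus the extension vanishes on boundaries. It is therefore a class $c_n\in H$, and for all cycles
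$$\Big|\int_\sigma f\xi-c_n(\sigma)\Big|\le e^{o(n)}\ell_n(\sigma)\|f\| .\tag{3.3}$$
By (3.1), applied to a basis of cycles, $\|c_0\|_0\le C\|f\|$. By Lemma 1.1(b), $\|c_{n+1}-c_n\|_n\le e^{o(n)}\|f\|$. In the basis of (1.2), this says that the coordinates of $c_n$ satisfy
$$|c^j_{n+1}-c^j_n|\le e^{-\lambda_jn+o(n)}\|f\| .$$

Define $c\in E^u$ by $c^j:=\lim_nc_n^j$ if $\lambda_j>0$, and $c^j:=0$ if $\lambda_j<0$. Sum the increments from $n$ to $\infty$ in the first case, and from $0$ to $n$ in the second. In both cases
$$|c^j-c^j_n|\le e^{-\lambda_jn+o(n)}\|f\| .$$
So $\|c-c_n\|_n\le e^{o(n)}\|f\|$. By (3.3) and Lemma 1.1(b), $\Psi(f):=c$ satisfies (3.2). The case $n=0$ gives $\|c\|_0\le C\|f\|$.

If $c'\in H$ satisfies an estimate of the same kind, then $\|c'-c\|_t\le e^{o(t)}$, so $c'-c\in E^s$. Thus $\Psi(f)$ is the $E^u$-component of any such $c'$. This shows that $\Psi$ is linear and that $\Psi(1)=[\xi]$.

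Finally, let $\theta=f\xi+f'\eta$ be a smooth closed form with compact support in $M\setminus\Sigma$. Since $|\int_\sigma f'\eta|\le Ce^{-t}\ell_t(\sigma)$, we may take $c'=[\theta]$. So $\Psi(\theta(S))$ is the $E^u$-component of $[\theta]$. Taking $\theta\in\Theta$ gives surjectivity, and taking $\theta=dv$ gives $\Psi(Sv)=0$. ∎

## 4. The deviation of ergodic averages for translation flows

For $f\in H^1(M)$ let $I_f(p,L):=\int_0^Lf(\varphi_\tau p)\,d\tau$. Let $\lambda(f)$ be the Lyapunov exponent of $\Psi(f)$, with $\lambda(f):=0$ if $\Psi(f)=0$.

Let $J$ and $J'$ be the horizontal sides of an embedded rectangle $R$. Since $\xi$ vanishes on vertical segments, Stokes' formula gives
$$\Big|\int_Jf\xi-\int_{J'}f\xi\Big|\le\int_R|Tf|\;\xi\wedge\eta .\tag{4.1}$$

**Theorem 4.1.** *Let $f\in H^1(M)$.*

(a) *$|I_f(p,L)|\le L^{\lambda(f)+o(1)}$ as $L\to\infty$, uniformly over regular points $p$.*

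(b) *The top Oseledets component of $\Psi(f)$ is $\big(\int f\,\xi\wedge\eta\big)[\xi]$. The averages $I_f(p,L)/L$ converge uniformly to $\int f\,\xi\wedge\eta$, and the flow $\varphi$ is ergodic.*

(c) *If $\Psi(f)\ne0$, then $\limsup_{L\to\infty}\log|I_f(p,L)|/\log L=\lambda(f)$ for almost all $p$.*

(d) *If $f\neq0$ and $p$ is regular, then $I_f(p,L)$ does not tend to $0$.*

*Proof of* (a). By (3.1), (3.2) and Lemma 1.1(b), the functional $\sigma\mapsto\int_\sigma f\xi$ satisfies the hypotheses of Lemma 1.2 with $\lambda=\lambda(f)$. A horizontal segment of length $L=e^t$ has $\ell_t$-length $1$.

*Proof of* (b). Let $a[\xi]$ be the top component of $\Psi(f)$. Since $\Psi(1)=[\xi]$, we have $\lambda(f-a)\le\lambda_2<1$. By (a), $I_f/L\to a$ uniformly. Integration over $M$ identifies $a$. Ergodicity follows because $H^1(M)$ is dense in $L^2$.

*Proof of* (c). The function $\limsup\log^+|I_f(p,L)|/\log L$ is invariant under the flow. By (b), it is almost everywhere equal to a constant $\beta\ge0$. As $\lambda(f)>0$, it suffices by (a) to prove $\lambda(f)\le\beta$.

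Fix loops $\gamma_1,\dots,\gamma_{2g}$ in $M\setminus\Sigma$ which form a basis of $H_1(M,\mathbb R)$. There are $N$ and $\delta>0$ with the following property. For every structure in $\zeta+B$, each $\gamma_j$ is homotopic to a closed staircase of at most $N$ horizontal and vertical steps of length at most $\delta$. Moreover, each horizontal step lies in the right half of the base of an embedded rectangle of width $2\delta$ and height $\delta$.

Given $\varepsilon>0$, choose a set $P$ of regular points, of area greater than $1-\delta^2$, and a constant $C$ such that
$$|I_f(p,L)|\le C(1+L)^{\beta+\varepsilon}\qquad(p\in P,\ L\ge0).$$

Let $t$ be a return time. The map $h_t$ carries the staircases to cycles $\sigma_j$ with $\ell_t(\sigma_j)\le N\delta$. It carries the rectangles to rectangles which, for $\zeta$, have width $2\delta e^t$ and height $\delta e^{-t}$. The left half of each of them has area $\delta^2$, so it contains a point of $P$. The orbit of this point crosses the right half before time $2\delta e^t$.

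By (4.1), the integral of $f\xi$ over each horizontal step of $\sigma_j$ is therefore $O(e^{(\beta+\varepsilon)t})$. Vertical steps contribute nothing. By (3.2), we obtain $|\Psi(f)(\sigma_j)|=O(e^{(\beta+\varepsilon)t})$.

These numbers are the periods of $h_t^*\Psi(f)$ over the fixed basis $(\gamma_j)$. Hence $\|\Psi(f)\|_t=O(e^{(\beta+\varepsilon)t})$ along return times, and $\lambda(f)\le\beta+\varepsilon$.

*Proof of* (d). Suppose that $I_f(p,L)\to0$. By (C), every short horizontal segment $J\subset M\setminus\Sigma$ is a limit of vertical translates lying arbitrarily far along the orbit of $p$. The integrals of $f\xi$ over these translates tend to $0$, so $\int_Jf\xi=0$ by (4.1). Hence $f=0$. ∎

## 5. Invariant distributions of order 1

Let $\mathcal I$ be the space of bounded functionals $\mathcal D$ on $H^1(M)$ such that $\mathcal D(Sv)=0$ for all $v\in C_c^\infty(M\setminus\Sigma)$.

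**Theorem 5.1.** *The map $\nu\mapsto\nu\circ\Psi$ is an isomorphism from $(E^u)^*$ onto $\mathcal I$.*

*Proof.* By Theorem 3.1, this map takes values in $\mathcal I$ and is injective. It remains to prove that $\dim\mathcal I\le g$.

Let $\mathcal D\in\mathcal I$. For a closed form $\theta$ with compact support in $M\setminus\Sigma$, put $\kappa([\theta]):=\mathcal D(\theta(S))$. By invariance, this defines a linear form $\kappa$ on $H^1_c(M\setminus\Sigma,\mathbb R)=H^1(M,\Sigma;\mathbb R)$.

*The map $\mathcal D\mapsto\kappa$ is injective.* If $\kappa=0$, the current $\theta\mapsto\mathcal D(\theta(S))$ on $M\setminus\Sigma$ vanishes on all closed test forms. By de Rham's theorem [7] it is exact. This means that there is a distribution $U$ on $M\setminus\Sigma$ with $SU=0$ and $TU=\mathcal D$.

Locally $U$ depends only on the vertical coordinate and has its derivative in $H^{-1}$. So $U$ is a locally square-integrable function, invariant under $\varphi$. By Theorem 4.1(b) it is constant. Thus $\mathcal D$ vanishes on the dense subspace $C_c^\infty(M\setminus\Sigma)$.

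*The form $\kappa$ factors through $H/E^s$.* We claim that, along return times $t\to\infty$,
$$h_t^*a_t\ \text{bounded in }H^1(M,\Sigma;\mathbb R)\quad\Longrightarrow\quad\kappa(a_t)\to0 .\tag{5.1}$$
Represent $h_t^*a_t$ by an element of $\Theta$, and let $\theta_t$ be its image under $h_t$. The frame of $\zeta_t$ is $(e^tS,e^{-t}T)$. Since $h_t^*\zeta_t\in\zeta+B$, the function $\theta_t(e^tS)$ and its derivatives along this frame are uniformly bounded. For $f_t:=\theta_t(S)$ this means
$$|f_t|\le Ce^{-t},\qquad|Sf_t|\le Ce^{-2t},\qquad|Tf_t|\le C .$$
So $f_t$ is bounded in $H^1(M)$ and tends to $0$ in $L^2$. It therefore tends to $0$ weakly in $H^1(M)$, and $\kappa(a_t)=\mathcal D(f_t)\to0$. This proves (5.1).

The maps $h_t$ act on the kernel of $H^1(M,\Sigma;\mathbb R)\to H$ through permutations of $\Sigma$. By (5.1), $\kappa$ vanishes on this kernel, so it descends to $H$. If $c\in E^s$, then $\|h_t^*c\|_0\le C\|c\|_t\to0$. So $c$ has lifts $a_t$ with $h_t^*a_t$ bounded, and (5.1) gives $\kappa(c)=0$.

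Thus $\mathcal I$ embeds in $(H/E^s)^*$, which has dimension $g$. ∎

**Remark 5.2.** Every $\mathcal D\in\mathcal I$ also annihilates $Sv$ whenever $v$ is bounded and $Sv\in H^1(M)$. Indeed, the ergodic integrals of $Sv$ are bounded for almost all $p$, so $\Psi(Sv)=0$ by Theorem 4.1(c). This covers the test functions of [11], which satisfy $v,Sv,Tv\in H^1(M)$ and are bounded by the Sobolev embedding theorem.

## 6. The deviation for area-preserving vector fields

The first assertion of the next lemma is proved by the classical argument of E. Calabi [6].

**Lemma 6.1.** *For almost all $X\in\mathcal E$ there is a smooth closed form $\xi$ such that $\xi+i\eta_X$ is a translation structure. For any such $\xi$ there are arbitrarily small $\theta\in\Theta$ for which $\xi+\theta+i\eta_X$ is generic.*

*Proof.* Discard the countably many hyperplanes of classes which vanish on a non-zero element of $H_1(M,\Sigma;\mathbb Z)$. By the definition of $\mathcal E$, the remaining vector fields have no closed leaves and no saddle connections. By (C), every point of $M\setminus\Sigma$ then lies on a closed transversal. A thin annulus around this transversal supports a closed form $\nu$ such that $\nu\wedge\eta_X\ge0$, with strict inequality at the given point.

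Let $\xi_0$ be an exact form equal to $\operatorname{Re}(z^{k_j}dz)$ near each $p_j$. By compactness, adding to $\xi_0$ a large multiple of a finite sum of forms $\nu$ gives the required $\xi$.

Now cover $\mathcal H$ by countably many period charts. In each chart, by Fubini's theorem, almost every imaginary part has the property that almost every real part gives a generic structure. Discard the exceptional imaginary parts of all these charts. ∎

*Proof of Theorem 0.1.* Let $X$ and $\xi$ be as in Lemma 6.1. Replacing $\xi$ by a positive multiple of $\xi+\theta$ multiplies $W$ by a positive smooth function which is constant near $\Sigma$. It changes neither $H^1_W(M)$, nor $\mathcal I_X$, nor the component of the stratum. We may therefore assume that $\zeta=\xi+i\eta_X$ is generic and has area $1$.

We have $X=WS$. So the formula $\mathcal D^X(f):=\mathcal D(f/W)$ identifies $\mathcal I$ with $\mathcal I_X$. Let $E^u=E_1\oplus\dots\oplus E_s$ be the Oseledets splitting, with exponents $\lambda'_1>\dots>\lambda'_s$. Define $\mathcal I_X(\lambda'_i)$ to be the space of functionals
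$$f\mapsto\nu\big(\Psi(f/W)\big),\qquad\nu\in(E^u)^*,\quad\nu|_{E_j}=0\ \text{ for }j\ne i .$$
Theorems 0.2 and 5.1 give the splitting and the dimensions in (i). By Theorem 4.1(b), $\mathcal I_X(\lambda'_1)$ is spanned by $f\mapsto\int(f/W)\,\xi\wedge\eta_X=\int f\omega$.

The flow of $X$ covers the horizontal segment of length $L$ from a regular point $p$ in time $\mathcal T=\int_0^LW^{-1}(\varphi_\tau p)\,d\tau$, and
$$\int_0^{\mathcal T}f(\Phi_X(p,\tau))\,d\tau=I_{f/W}(p,L).\tag{6.1}$$
Choose a non-zero $\chi\in C_c^\infty(M\setminus\Sigma)$ with $0\le\chi\le1/W$. Theorem 4.1(b), applied to $\chi$, shows that $L=O(\mathcal T)$ for *every* regular $p$. For almost all $p$, Birkhoff's theorem gives $\mathcal T/L\to\int_M\omega\in(0,\infty)$.

Suppose that $f$ is annihilated by $\mathcal I_X(\lambda_1'),\dots,\mathcal I_X(\lambda_i')$. Then $\Psi(f/W)\in E_{i+1}\oplus\dots\oplus E_s$. If $i<s$, it follows that $\lambda(f/W)\le\lambda'_{i+1}$, with equality exactly when $\mathcal I_X(\lambda'_{i+1})$ does not annihilate $f$. So (ii) follows from (6.1) and Theorem 4.1(a),(c). If $i=s$, then $\lambda(f/W)=0$, and (iii) follows from Theorem 4.1(a),(d).

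It remains to check local constancy. By (ii), (iii) and the surjectivity in Theorem 3.1, the exponents and their multiplicities can be read off from the growth of the ergodic integrals of functions in $C_c^\infty(M\setminus\Sigma)$. So they do not depend on the choice of $\xi$. When $\eta_X$ and its coordinates at the saddles vary continuously in the smooth topology, the form $\xi$ of Lemma 6.1 can be made to vary continuously, by changing only $\xi_0$. The component of the stratum then stays the same. ∎

## References

[1] D. Aulicino, Affine manifolds and zero Lyapunov exponents in genus 3, *Geom. Funct. Anal.* **25** (2015); arXiv:1409.5180.

[2] A. Avila and M. Viana, Simplicity of Lyapunov spectra: proof of the Zorich-Kontsevich conjecture, *Acta Math.* **198** (2007), 1–56.

[3] M. Bell, V. Delecroix, V. Gadre, R. Gutiérrez-Romo and S. Schleimer, Diagonal flow detects topology of strata, arXiv:2101.12197.

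[4] J. Bourgain and H. Brezis, On the equation $\operatorname{div}Y=f$ and application to control of phases, *J. Amer. Math. Soc.* **16** (2003), 393–426.

[5] A. I. Bufetov, Limit theorems for translation flows, *Ann. of Math.* **179** (2014), 431–499.

[6] E. Calabi, An intrinsic characterization of harmonic one-forms, in *Global Analysis (Papers in Honor of K. Kodaira)*, Univ. Tokyo Press, 1969, 101–117.

[7] G. de Rham, *Differentiable Manifolds*, Springer, 1984.

[8] A. Eskin and M. Mirzakhani, Invariant and stationary measures for the $SL(2,\mathbb R)$ action on moduli space, *Publ. Math. IHÉS* **127** (2018), 95–324.

[9] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[10] S. Filip, Zero Lyapunov exponents and monodromy of the Kontsevich-Zorich cocycle, *Duke Math. J.* **166** (2017), 657–706.

[11] G. Forni, Deviation of ergodic averages for area-preserving flows on surfaces of higher genus, *Ann. of Math.* **155** (2002), 1–103.

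[12] G. Forni, A geometric criterion for the nonuniform hyperbolicity of the Kontsevich-Zorich cocycle (with an appendix by C. Matheus), *J. Mod. Dyn.* **5** (2011), 355–395.

[13] G. Forni and C. Matheus, Introduction to Teichmüller theory and its applications to dynamics of interval exchange transformations, flows on surfaces and billiards, *J. Mod. Dyn.* **8** (2014), 271–436.

[14] K. Frączek and C. Ulcigrai, On the asymptotic growth of Birkhoff integrals for locally Hamiltonian flows and ergodicity of their extensions, *Comment. Math. Helv.* **99** (2024); arXiv:2112.05939.

[15] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge Univ. Press, 1995.

[16] M. Kontsevich, Lyapunov exponents and Hodge theory, in *The Mathematical Beauty of Physics*, World Scientific, 1997, 318–332.

[17] S. Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators, in *Stochastic Analysis (Katata/Kyoto, 1982)*, North-Holland, 1984, 225–247.

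[18] S. Marmi, P. Moussa and J.-C. Yoccoz, The cohomological equation for Roth-type interval exchange maps, *J. Amer. Math. Soc.* **18** (2005), 823–872.

[19] H. Masur, Interval exchange transformations and measured foliations, *Ann. of Math.* **115** (1982), 169–200.

[20] V. I. Oseledets, A multiplicative ergodic theorem, *Trans. Moscow Math. Soc.* **19** (1968), 197–231.

[21] W. A. Veech, Gauss measures for transformations on the space of interval exchange maps, *Ann. of Math.* **115** (1982), 201–242.

[22] W. A. Veech, The Teichmüller geodesic flow, *Ann. of Math.* **124** (1986), 441–530.

[23] A. Zorich, Deviation for interval exchange transformations, *Ergodic Theory Dynam. Systems* **17** (1997), 1477–1499.
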